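\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle#1|}

\begin{document}

\title{Optimal quantum process tomography at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Process tomography in NMR must be done with input states that are almost
maximally mixed. We determine how many runs it then takes to learn an
$n$-qubit process of Kraus rank $r\ge2$ to error $\eps$ in the diamond norm.
With $d=2^n$, polarization $\eta$, and detector strength $\Gamma$, the answer is
$(d^4r^2/\Gamma\eta^2\eps^2)\min\{\eps^{-2},d,d^2/r\}$, to within a constant
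factor when the minimum is one of the last two terms and a factor $O(n^3)$
otherwise. At low rank and fixed accuracy, this improves on the guarantees of
compressed sensing by nearly $d^2$. The $\eps^{-4}$ law has no counterpart for
pure probes. We also show that high temperature ancillas do not help, whereas
choosing the inputs adaptively can save a factor of nearly $d$.
\end{abstract}

\maketitle

\section{Introduction}

Quantum process tomography (QPT) reconstructs the dynamics of an open system
from its action on known states~\cite{CN,PCZ}. A general process on a
$d$-dimensional system has $d^4-d^2$ parameters, but one with only $r$ Kraus
operators has $O(rd^2)$. Since a good logic gate is dominated by a few Kraus
operators, one may hope to characterize it cheaply, even under the demanding
standard of the diamond norm, which bounds the error on every input.

When arbitrary states can be prepared, the cost is now essentially known. With
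quantum memory, $O(d^2r/\eps^2)$ uses of the process give diamond norm error
$\eps$, and this is optimal for $r\ge2$~\cite{MB,CGOYZ}. Without memory, a
general process needs $\Theta(d^6/\eps^2)$ uses~\cite{Oufkir,BGM}. Chen and
Oufkir recently showed that rank $r$ needs $\Omega(d^2r^2/\eps^2)$ uses, and
came within a factor $\log d$ of this bound using pure entangled
probes~\cite{CO}.

Such probes are unavailable in nuclear magnetic resonance (NMR). Childs,
Chuang, and Leung showed that QPT is nevertheless possible with high
temperature inputs and traceless observables, and used it to measure the
minimum fidelity of a two-qubit gate~\cite{CCL}. Later experiments reduced the
number of settings by means of ancillas or sparsity~\cite{SM,GAD}. The strongest
guarantee we know for low rank and data of this kind comes from compressed
sensing. Flammia {\em et al.}\ learn the normalized Choi state to trace norm
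error $\eps$ from $O(d^4r^2\log d/\eps^2)$ measurements of Pauli
correlations~\cite{FGLE}; see also~\cite{KKEG,SKKG} for other measurements. Two
problems remain. First, converting this to a diamond norm guarantee multiplies
the cost by $d^2$, and the remedy of~\cite{CO}, which concentrates the probe on
poorly known inputs, is impossible at high temperature. Second, to our
knowledge there is no lower bound that accounts for the temperature.

Here we solve both problems, for every $r\ge2$ and up to a factor $O(\log^3d)$.
The factor $d^2$ can be replaced by $\min\{\eps^{-2},d,d^2/r\}$, and by nothing
smaller. Our results hold both for the noisy ensemble readout of NMR and for
arbitrary measurements on single copies. They are theoretical; no experiment is
reported.

We first set up the model and derive the estimators on which our protocols are
built. We then state the results, analyze protocols with fixed and with
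adaptive inputs, and prove the lower bounds.

\section{Theory}

\subsection{Process matrices and the diamond norm}

Let $d=2^n$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the
Schatten norms, and $\lesssim$ for inequality up to a universal constant.
Regard $d\times d$ matrices as vectors $\kk A$ with inner product
$\tr A^\dagger B$. A process $\cE(\rho)=\sum_iA_i\rho A_i^\dagger$ is then
described by
\be
 \chi=\sum_i\kk{A_i}\bb{A_i}\,,
\ee
whose rank is the Kraus rank. Define linear maps $R_M$ and $m$ by
\be
 R_M\kk A=\kk{AM}\,,\qquad m\bigl(\kk A\bb B\bigr)=B^\dagger A\,.
\ee
The map $m$ preserves positivity and trace, and $m(\chi)=I$. For vectors $u,v$
and a projector $P$,
\be
\label{eq:m}
\begin{split}
 u^\dagger m(X)v&=\tr(R_{vu^\dagger}X)\,,\\
 m(R_PXR_P)&=P\,m(X)P\,.
\end{split}
\ee
If $S$ is a $k$-dimensional subspace of inputs with projector $P_S$, then
$R_S\equiv R_{P_S}$ is a projector of rank $dk$. The restriction of the process
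to $S$ is $\chi_S=R_S\chi R_S$, and $m(\chi_S)=P_S$.

For Hermitian $X$, the diamond norm of the corresponding map is~\cite{Watrous}
\be
\label{eq:diamond}
 \|X\|_\diamond=\max_\sigma\|R_{\sqrt\sigma}XR_{\sqrt\sigma}\|_1\,,
\ee
where $\sigma$ ranges over density matrices. We use the same formula for
non-Hermitian $X$. Let $w(X)=\|m(XX^\dagger)\|^{1/2}$. Because
$\|R_{\sqrt\sigma}X\|_2^2=\tr[\sigma\,m(XX^\dagger)]$, the Cauchy-Schwarz
inequality gives
\be
\label{eq:factor}
 \|X_1X_2^\dagger\|_\diamond\le w(X_1)\,w(X_2)\,.
\ee

\subsection{QPT with high temperature inputs}

A {\em run} consists of preparing a state $\rho$ with
\be
\label{eq:hot}
 \|d\rho-I\|\le\eta\le\tfrac12\,,
\ee
applying $\cE$ once, and reading out the result $\omega=\cE(\rho)$. Only
classical data are kept between runs. We allow either of two readouts.

In {\em ensemble readout}, the detector is a fixed list of traceless Hermitian
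operators with $\sum_aO_a^2=\Gamma I$. We apply a unitary $V$ of our choice and
record
\be
 y_a=\tr(O_aV\omega V^\dagger)+\xi_a\,,
\ee
where the $\xi_a$ are independent standard Gaussians. For a resolved NMR
spectrum with gain $\gamma$, the $O_a$ are $\gamma X_j\otimes|z\rangle\langle z|$
and $\gamma Y_j\otimes|z\rangle\langle z|$, where $z$ labels the spins other
than $j$; thus $\Gamma=2n\gamma^2$. Our upper bounds assume that the signal in a
single run is weak, $\Gamma\eta^2\le1$. The lower bounds do not.

In {\em single-copy readout}, we may measure any POVM on $\omega$. In this case
we set $\Gamma=d$.

A protocol has {\em fixed inputs} if the states $\rho$, though possibly random,
do not depend on earlier outcomes. Otherwise it is {\em adaptive}. Our lower
bounds also permit an ancilla of any dimension $d'$, which is read out together
with the system, provided that the joint input satisfies
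$\|dd'\rho-I\|\le\eta$. Our protocols use no ancilla.

To relate Eq.~(\ref{eq:hot}) to thermal spins, consider the state
$\bigotimes_j(I+bZ_j)/2$ with $nb\le1/3$. Everything obtained from it by a
mixture of unitaries satisfies Eq.~(\ref{eq:hot}) with $\eta=3nb/2$.
Conversely, any state satisfying Eq.~(\ref{eq:hot}) with $\eta=b$ is majorized
by $(I+bZ_1)/d$, and so can be obtained by such a mixture. Our results therefore
apply to thermal spins with a further uncertainty of $O(n^2)$.

\subsection{Estimation primitives}

Although we cannot confine the input to a subspace $S$, we can confine its
deviation from a multiple of the identity to $S$. This reduces the variance of
an estimate of $\chi_S$ in proportion to $\dim S$.

\begin{lemma}
\label{lem:snap}
Let $k=\dim S$ be a power of two. Two runs with random settings give a random
matrix $Y$ such that $\Ex Y=\chi_S$ and, for every $Z$,
\be
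\label{eq:snap}
 \Ex|\tr ZY|^2\le\frac{6kd^3}{\Gamma\eta^2}\,\|Z\|_2^2\,.
\ee
\end{lemma}

\begin{proof}
Choose $H$ uniformly from the $k^2$ Pauli operators on $S$, including $P_S$,
and let $h=\tr H/d$. Since $\|H-hI\|\le1$, the states
$\rho_\pm=[I\pm\eta(H-hI)]/d$ are allowed. We have $H=c_+\rho_++c_-\rho_-$ with
$c_\pm=d(h\eta\pm1)/2\eta$, so that $|c_+|+|c_-|=d/\eta$. From one run on each
state we will construct an unbiased estimate $\hat X$ of $\cE(H)$ with
\be
\label{eq:Xhat}
 \Ex|\tr Z\hat X|^2\le 6d^3\|Z\|_2^2/\Gamma\eta^2\,.
\ee

For ensemble readout, use the same Haar random $V$ in both runs, and set
$z_a=c_+y_a^++c_-y_a^-$ and $O_a'=V^\dagger O_aV$. By Schur's lemma,
$\Ex\sum_aO_a'\tr(O_a'X)$ is $\Gamma d/(d^2-1)$ times the traceless part of $X$.
Hence
\be
 \hat X=hI+\frac{d^2-1}{\Gamma d}\sum_az_aO_a'
\ee
is unbiased. Given $V$, the $z_a$ are independent with variance at most
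$d^2/\eta^2$. For any unit vector $v$ we have
$\sum_a(v^\dagger O_a'v)^2\le\Gamma$, so the vector of means has squared length
at most $\Gamma\|\cE(H)\|_1^2\le\Gamma d^2\le d^2/\eta^2$. Thus
$\Ex|\sum_at_az_a|^2\le2(d^2/\eta^2)\sum_a|t_a|^2$ for any coefficients $t_a$.
Taking $t_a=\tr ZO_a'$ and averaging over $V$, the second term of
$\tr Z\hat X$ has second moment at most $2d^3\|Z\|_2^2/\Gamma\eta^2$. The first
has squared modulus at most $d\|Z\|_2^2$, and Eq.~(\ref{eq:Xhat}) follows.

For single-copy readout, measure in a Haar random basis. If the outcome is $v$,
then $\hat\omega=(d+1)vv^\dagger-I$ is an unbiased estimate of $\omega$, and
$\tr Z\hat\omega$ has variance at most $3\|Z\|_2^2$ for Hermitian
$Z$~\cite{HKP}. Splitting a general $Z$ into Hermitian and anti-Hermitian parts
gives $\Ex|\tr Z\hat\omega|^2\le4\|Z\|_2^2$. Thus
$\hat X=c_+\hat\omega_++c_-\hat\omega_-$ satisfies Eq.~(\ref{eq:Xhat}).

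Finally, identify the range of $R_S$ with $\mathbb C^d\otimes\mathbb C^k$, so
that $\chi_S=k^{-1}\sum_H\cE(H)\otimes H^T$. Take $Y=k\hat X\otimes H^T$.
Expanding $R_SZR_S=k^{-1/2}\sum_HZ_H\otimes H^T$, we have
$\sum_H\|Z_H\|_2^2\le\|Z\|_2^2$ and $\tr ZY=k^{3/2}\tr Z_H\hat X$. Averaging
Eq.~(\ref{eq:Xhat}) over $H$ proves the claim.
\end{proof}

We call $N$ independent copies of $Y$ a {\em batch} on $S$, and define
\be
 \tau=\frac{d^2}{\sqrt{\Gamma\eta^2N}}\,,\qquad\tau_k=\tau\sqrt{k/d}\,.
\ee
The next lemma uses the familiar combination of medians of means with a
net~\cite{LM,HKP}.

\begin{lemma}
\label{lem:est}
Each of the following can be done from one batch on $S$, with failure
probability at most $e^{-10d}$.

(a) Given $K$ operators $Z$, estimate every $\tr Z\chi_S$ with error
$\lesssim\tau_k\|Z\|_2\sqrt{d+\ln K}$.

(b) Let $\mathcal L$ be a linear map to $p\times p'$ matrices such that
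$|u^\dagger\mathcal L(X)v|\le s\|X\|_2$ for all unit vectors $u,v$. Estimate
$\mathcal L(\chi_S)$ with operator norm error $\lesssim s\tau_k\sqrt{p+p'+d}$.
\end{lemma}

\begin{proof}
The right side of Eq.~(\ref{eq:snap}) is $6N\tau_k^2\|Z\|_2^2$. Divide the batch
into $g=\Theta(d+\ln K)$ equal groups, discarding any remainder. By Chebyshev's
inequality, each group mean has error $\lesssim\tau_k\|Z\|_2\sqrt g$ with
probability $3/4$. By Hoeffding's inequality, so do the medians of the real and
imaginary parts, except with probability $e^{-\Omega(g)}$. A union bound gives
(a). If $N<g$, Eq.~(\ref{eq:snap}) shows that zero is already a good enough
estimate.

For (b), apply (a) to $u^\dagger\mathcal L(\chi_S)v$ for $u,v$ in $\frac14$-nets
of the unit spheres, which have at most $9^{2p}$ and $9^{2p'}$ points. Output
any matrix that agrees with all these estimates to within their error bound.
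The true matrix qualifies, and the norm of a matrix is at most twice its
largest value on the nets.
\end{proof}

\section{Analysis}

Let $N_{\rm ad}$ be the least number of runs that suffices to estimate every
process of Kraus rank at most $r$ to diamond norm error $\eps$, with
probability $9/10$. Let $N_{\rm fix}$ be the same quantity for fixed inputs.
Write
\be
 N_0=\frac{d^4r^2}{\Gamma\eta^2\eps^2}\,,\qquad\lambda=\min\{d,\,d^2/r\}\,.
\ee

\begin{theorem}
\label{thm:main}
For $2\le r\le d^2$, $\eps\le10^{-3}$, and either readout,
\begin{gather}
 N_0\min\{\eps^{-2},\lambda\}\lesssim N_{\rm ad}
   \lesssim N_0\min\{n^3\eps^{-2},\lambda\}\,,\label{eq:ad}\\
 N_0\min\{r\eps^{-2},\lambda\}\lesssim N_{\rm fix}\lesssim N_0\lambda\,.
   \label{eq:fix}
\end{gather}
The lower bounds hold even with ancillas, and even if the readout is chosen
adaptively.
\end{theorem}

Thus $N_{\rm ad}$ is determined up to a constant when $\eps^{-2}\ge\lambda$, and
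$N_{\rm fix}$ is determined up to a constant when $r\ge\eps^2d$.
Table~\ref{tab} compares these rates with earlier guarantees. The next three
subsections prove the theorem.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
Kraus rank & Earlier & Fixed inputs & Adaptive\\ \hline
$2$   & $d^6$ & $d^4$ to $d^5$ & $d^4$\\
$d$   & $d^8$ & $d^7$ & $d^6$\\
$d^2$ & $d^8$ & $d^8$ & $d^8$
\end{tabular}
\end{ruledtabular}
\caption{Runs needed with ensemble readout at constant $\eps$ and
$\Gamma\eta^2$, omitting powers of $n$. The second column gives the upper bounds
that follow from error bounds for Pauli data~\cite{FGLE} through
$\|X\|_\diamond\le\min\{\|X\|_1,d\|X\|\}$. The other columns are from
Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

\subsection{Results: Fixed inputs}

Take one batch on the whole input space. For $k=1,2,4,\ldots,d$, define
\be
 \|X\|_{(k)}=\max|\bb AX\kk B|\,,
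\ee
where $A$ and $B$ have rank at most $k$ and unit $2$-norm. Such a matrix is a
$d\times k$ isometry times a $k\times d$ matrix of unit $2$-norm. Covering the
two factors separately by a volume argument gives a $\frac18$-net with
$e^{O(dk)}$ points, as in~\cite{CP}. The difference between a matrix and its
nearest net point is a sum of two matrices of rank at most $k$ and norm at most
$\frac18$. Hence $\|X\|_{(k)}$ is at most twice the maximum over the net.

For each $k$, use Lemma~\ref{lem:est}(a) to estimate $\bb A\chi\kk B$ on the
net. Output any process $\hat\chi$ of rank at most $r$ that agrees with all the
estimates to within their error bounds. The true process qualifies, so
$\Delta=\hat\chi-\chi$ has rank at most $2r$ and satisfies
\be
\label{eq:knorm}
 \|\Delta\|_{(k)}\lesssim\tau\sqrt{dk}\,.
\ee
We claim that any Hermitian $\Delta$ of rank at most $2r$ obeys
\be
\label{eq:shell}
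 \|\Delta\|_\diamond\le2\sum_{k=1,2,4,\ldots,d}
   \frac{\min\{2r,dk\}}{k}\,\|\Delta\|_{(k)}\,.
\ee

To see this, let $\sigma$ have eigenvalues $s_1\ge s_2\ge\cdots$, padded with
zeros. Let $F_k$ be the part of $\sqrt\sigma$ with indices $k,\ldots,2k-1$, and
$G_k$ the part with indices at least $k$. Then
\be
\label{eq:blocks}
 R_{\sqrt\sigma}\Delta R_{\sqrt\sigma}
 =\sum_k\bigl(R_{F_k}\Delta R_{G_k}+R_{G_{2k}}\Delta R_{F_k}\bigr)\,.
\ee
Each term has rank at most $\min\{2r,dk\}$. Let $\|A\|_2=\|B\|_2=1$. Since
$s_k\le1/k$, the matrix $AF_k$ has rank at most $k$ and $2$-norm at most
$k^{-1/2}$. Now cut $BG_k$ into pieces of rank at most $k$, using the index
ranges $jk,\ldots,(j+1)k-1$ for $j\ge1$. By Cauchy-Schwarz, the $2$-norms of the
pieces sum to at most $(\sum_js_{jk})^{1/2}$. This is at most $k^{-1/2}$,
because $ks_{jk}\le s_{(j-1)k+1}+\cdots+s_{jk}$. The same holds for $BG_{2k}$.
So each term of Eq.~(\ref{eq:blocks}) has operator norm at most
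$\|\Delta\|_{(k)}/k$, which proves Eq.~(\ref{eq:shell}).

Substituting Eq.~(\ref{eq:knorm}) and summing the geometric series on either
side of $k=r/d$, we find
\be
 \|\Delta\|_\diamond\lesssim\tau\sqrt d\,\min\{r,\sqrt{rd}\}
 =\tau r\sqrt\lambda\,.
\ee
This is at most $\eps$ for some $N\lesssim N_0\lambda$, so
$N_{\rm ad}\le N_{\rm fix}\lesssim N_0\lambda$.

The case $k=1$ also gives the minimum gate fidelity studied in~\cite{CCL}. For a
target gate $U$, the fidelity on the input $\psi$ is $\bb A\chi\kk A$ with
$A=U|\psi\rangle\langle\psi|$. Taking $r=d^2$ in the procedure above,
Eq.~(\ref{eq:knorm}) shows that $O(d^5/\Gamma\eta^2\eps^2)$ runs determine all
these fidelities, and hence their minimum, to within $\eps$ for any process.
This is a factor $d^3$ fewer than full tomography requires, in the spirit of
shadow process tomography~\cite{KTCT}.

\subsection{Results: Adaptive inputs}

Let $\delta=\tau r$. We will reach error $O(\sqrt{n\delta})$ using $O(n)$
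batches. The idea is that an estimate which is accurate on average over a
subspace is accurate in the worst case on half of it, and that trace
preservation tells us which half. We set that half aside and repeat. Chen and
Oufkir~\cite{CO} likewise control the marginal of a support projector, and use
independent data and trace preservation to measure what an estimate misses.
Nested subspaces appear in adaptive state tomography~\cite{CHLLS}. Here the
halving replaces the reweighting of the probe in~\cite{CO}, and a final step
restores the coherences between the halves.

Let $k_*$ be the largest power of two not exceeding $\max\{1,r/d\}$. The
protocol has $L\le n+1$ stages. Stage $j$ works on a subspace $S_j$ of dimension
$k_j=d/2^{j-1}$, with $k_L=k_*$. We describe one stage, dropping the index $j$.
All Hermitian quantities are given Hermitian estimates.

{\em Step 1.} With a fresh batch on $S$, Lemma~\ref{lem:est}(b) gives an
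estimate $\hat\chi_S$ with operator norm error
$\nu\lesssim\tau_k\sqrt{dk}=\tau k$. Let $\Pi$ project onto its leading
$\min\{r,dk\}$ eigenvectors in the range of $R_S$, and let $\Pi^\perp=R_S-\Pi$.
The weight missed by $\Pi$ is described by the positive matrix
\be
 M=m(\Pi^\perp\chi\Pi^\perp)\,.
\ee
If $\Pi_0$ is the corresponding projector for $\chi_S$, then
\be
\label{eq:kyfan}
 \tr\Pi\chi_S\ge\tr\Pi_0\hat\chi_S-r\nu\ge\tr\Pi_0\chi_S-2r\nu\,.
\ee
Since $\tr\Pi_0\chi_S=\tr\chi_S$, we have $\tr M\le2r\nu\lesssim\delta k$.

{\em Step 2.} Let $S'\subseteq S$ be spanned by the eigenvectors of the known
matrix $m(\Pi)$ with eigenvalue at most $4r/k$. Since $\tr m(\Pi)\le r$, we have
$\dim S'\ge3k/4$. Trace preservation gives
\be
 M=P_S-m(\Pi\chi_S+\chi_S\Pi-\Pi\chi_S\Pi)\,.
\ee
For unit vectors $u,v\in S'$, Eq.~(\ref{eq:m}) shows that
$\|R_{vu^\dagger}\Pi\|_2^2=v^\dagger m(\Pi)v\le4r/k$, and similarly
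$\|\Pi R_{vu^\dagger}\|_2^2\le4r/k$. Lemma~\ref{lem:est}(b) therefore applies to
the compression of $M-P_S$ to $S'$, with $s=6\sqrt{r/k}$. A fresh batch gives an
estimate $\hat M$ of $P_{S'}MP_{S'}$ with error
\be
 \nu'\lesssim\sqrt{r/k}\;\tau_k\sqrt d=\tau\sqrt r\le\delta\,.
\ee

{\em Step 3.} If $k>k_*$, let $T\subseteq S'$ be spanned by the $k/2$ lowest
eigenvectors of $\hat M$, and continue with the orthogonal complement of $T$ in
$S$. The $(k/2)$th smallest eigenvalue of $M$ compressed to $S'$ is at most
$4\tr M/k$, because more than $k/4$ eigenvalues are at least as large. By Weyl's
inequality, $\|P_TMP_T\|\le4\tr M/k+2\nu'$. Hence
\be
\label{eq:good}
 \|P_TMP_T\|\lesssim\delta\,,\qquad\|P_T\,m(\Pi)P_T\|\le4r/k\,.
\ee
If $k=k_*$, take $T=S$ and stop. Then $S'=S$ and Eq.~(\ref{eq:good}) still
holds: either $k=1$, and the norms are traces, or $dk\le r$, in which case
$\Pi=R_S$, $M=0$, and $m(\Pi)=dP_S$.

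The subspaces $T_j$ are orthogonal and span the input space. Define the known
operator
\be
 \Lambda=\sum_jR_{T_j}\Pi_j\,.
\ee
We first show that $\Lambda\chi\Lambda^\dagger$ is close to $\chi$. Let
$D=(I-\Lambda)\sqrt\chi=\sum_jD_j$, where $D_j=R_{T_j}\Pi_j^\perp\sqrt\chi$. For
a unit vector $v$, Eq.~(\ref{eq:m}) gives
\be
\begin{split}
 [v^\dagger m(DD^\dagger)v]^{1/2}&=\|R_{vv^\dagger}D\|_2
   \le\sum_j\|R_{vv^\dagger}D_j\|_2\\
 &\le\sum_j\|P_{T_j}v\|\,\|P_{T_j}M_jP_{T_j}\|^{1/2}\,.
\end{split}
\ee
By Cauchy-Schwarz and Eq.~(\ref{eq:good}),
\be
\label{eq:wD}
 w(D)^2\le\sum_j\|P_{T_j}M_jP_{T_j}\|\lesssim L\delta\,.
\ee
Now $\chi-\Lambda\chi\Lambda^\dagger=\sqrt\chi D^\dagger+D\sqrt\chi-DD^\dagger$
and $w(\sqrt\chi)=1$. So Eq.~(\ref{eq:factor}) gives
\be
\label{eq:bias}
 \|\chi-\Lambda\chi\Lambda^\dagger\|_\diamond\le2w(D)+w(D)^2\,.
\ee

It remains to estimate
\be
\label{eq:glue}
 \Lambda\chi\Lambda^\dagger=\sum_{i,j}R_{T_i}\Pi_i\,\chi\,\Pi_jR_{T_j}\,.
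\ee
For $i\le j$ we have $S_j\subseteq S_i$, so $\Pi_i\chi\Pi_j$ depends only on
$\chi_{S_i}$. It is a matrix with at most $r$ rows and columns. Take one more
batch on each $S_i$. Lemma~\ref{lem:est}(b), with $s=1$, estimates these
matrices with errors $E_{ij}=\Pi_iE_{ij}\Pi_j$ of norm
$\lesssim\tau_{k_i}\sqrt{r+d}$. The terms with $i>j$ are their adjoints. By
Eqs.~(\ref{eq:factor}) and~(\ref{eq:good}),
\be
 \|R_{T_i}E_{ij}R_{T_j}\|_\diamond\le\frac{4r\|E_{ij}\|}{\sqrt{k_ik_j}}
 \lesssim\delta\sqrt{\frac{r+d}{dk_j}}\,.
\ee
The sum over $j$ is geometric, and $r+d\le4dk_*$. The total error in
Eq.~(\ref{eq:glue}) is therefore $O(L\delta)$.

Altogether, the error is $O(\sqrt{L\delta}+L\delta)$. Replacing the estimate by
the nearest valid process at most doubles it. We have invoked
Lemma~\ref{lem:est} at most $L(L+2)$ times, so the failure probability is below
$e^{-d}/10$. Choose $\delta$ to be a small constant times $\eps^2/L$. Then
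$N\lesssim L^2N_0/\eps^2$, and the $6LN$ runs give the remaining upper bound in
Eq.~(\ref{eq:ad}).

The rank assumption entered only after Eq.~(\ref{eq:kyfan}), in bounding
$\tr M$. For an arbitrary process, the measured $\hat M_j$ still bound the sum
in Eq.~(\ref{eq:wD}). The protocol thus supplies its own error bar, valid even
if $r$ was guessed wrongly.

\subsection{Results: Lower bounds}

Our hard processes have errors that are strong on a few inputs and weak on many
others. The diamond norm is sensitive to the coherence between the two, but a
high temperature probe puts little weight on the few. We make this precise by
bounding the trace of the Fisher information and applying an inequality of van
Trees type~\cite{GL}. Related arguments appear in~\cite{GM,CO,KLMR,NZ}; the new
ingredient is the family of processes.

Let $l=d/2$, and let $q$ be the largest power of two not exceeding
$\min\{r-1,l^2\}$, so that $q\ge r/8$. Let $k=\max\{1,q/l\}$, and let $k'$ be a
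power of two, to be chosen later, with
\be
\label{eq:kprime}
 \max\{q/l,\,l/q\}\le k'\le l\,.
\ee
Fix orthogonal input projectors $P,P'$ of ranks $k,k'$, and an output projector
$Q$ of rank $l$.

Define $q$ operators $B_i=\sqrt{k/2q}\,|b\rangle\langle e|$, where $e$ runs over
a basis of the range of $P$, and $b$ over $q/k\le l$ orthonormal vectors in the
kernel of $Q$. They are orthogonal, and $\sum_iB_i^\dagger B_i=P/2$. Next let
$g=l/k'$, which divides $q$. Let $J_1,\ldots,J_g$ map the range of $P'$
isometrically onto orthogonal subspaces that fill the range of $Q$, and vanish
on the kernel of $P'$. The unknown parameter is a list
$\theta=(U_1,\ldots,U_{q/g})$ of independent Haar random unitaries on the range
of $Q$. Label $i=1,\ldots,q$ by pairs $(h,t)$, and set $W_i=U_hJ_t$. With
$\alpha=360\eps$, the Kraus operators of $\cE_\theta$ are
\be
 A_i=B_i+\frac{\alpha}{\sqrt q}W_i\,,\qquad A_0=\sqrt{I-\mu}\,,
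\ee
where $\mu=\sum_{i\ge1}A_i^\dagger A_i=P/2+\alpha^2P'\le I/2$. This process has
rank at most $q+1\le r$. Moreover,
\be
\label{eq:const}
 \cE_\theta(I)=I-\mu+\sum_iB_iB_i^\dagger+\frac{\alpha^2}{g}Q
\ee
does not depend on $\theta$.

Let $X_b$ be an orthonormal basis of the anti-Hermitian operators on the range
of $Q$, so that $\sum_bX_b^2=-lQ$. Let $\partial_{hb}$ be the derivative along
$U_h\to e^{xX_b}U_h$, and $\nabla$ the vector of these derivatives. If
$p(y|\theta)$ is the likelihood of the entire record $y$, define
$\mathcal I=\Ex|\nabla\ln p|^2$, with the average over both $\theta$ and $y$.

\begin{lemma}
\label{lem:need}
A protocol that learns every $\cE_\theta$ to error $\eps$ with probability
$9/10$ has $\mathcal I\ge l^2qk'/4$.
\end{lemma}

\begin{proof}
Draw $\theta'$ from the posterior distribution given $y$. Then $(\theta',y)$ is
distributed like $(\theta,y)$. With probability at least $4/5$ the output is
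within $\eps$ of both processes, so that
$\|\chi_\theta-\chi_{\theta'}\|_\diamond\le2\eps$.

Let $\Omega$ be the matrix with columns $\kk{W_i}$, let $\Omega'$ be the same
for $\theta'$, and let $\Xi=\Omega-\Omega'$. In Eq.~(\ref{eq:diamond}), take
$\sigma=P/2k+P'/2k'$ and keep only the block between $R_P$ and $R_{P'}$. That
block is
\be
 \frac{\alpha}{2\sqrt{kk'q}}\sum_i\kk{B_i}\bb{W_i-W_i'}\,,
\ee
with trace norm $\alpha\|\Xi\|_1/(q\sqrt{8k'})$. So with probability at least
$4/5$,
\be
\label{eq:trace}
 \|\Xi\|_1^2\le32(\eps/\alpha)^2q^2k'\,.
\ee

For two indices with the same $h$, $\tr W_i^\dagger W_j=k'\delta_{ij}$. For
different $h$, $\Ex|\tr W_i^\dagger W_j|^2=k'/l$. Thus $\|\Omega\|_2^2=qk'$, and
Eq.~(\ref{eq:kprime}) gives
$\Ex\|\Omega\|_4^4\le qk'^2+q^2k'/l\le2qk'^2$. Hence
$\Ex\|\Xi\|_4^4\le32qk'^2$. Use H\"older's inequality
$\|\Xi\|_2^2\le\|\Xi\|_1^{2/3}\|\Xi\|_4^{4/3}$ when Eq.~(\ref{eq:trace}) holds,
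and $\|\Xi\|_2^2\le4qk'$ otherwise. We obtain
\be
 \Ex\|\Xi\|_2^2\le\Bigl[\bigl(1024\,\eps^2/\alpha^2\bigr)^{1/3}
   +\tfrac45\Bigr]qk'\le qk'\,.
\ee
It follows that
\be
 f=\operatorname{Re}\tr\Omega'^\dagger\Omega
  =\sum_h\operatorname{Re}\tr U_h'^\dagger U_h
\ee
has $\Ex f\ge qk'/2$.

As a function of $\theta$, $f$ satisfies $\sum_{h,b}\partial_{hb}^2f=-lf$ and
$|\nabla f|^2\le\sum_h\|U_hU_h'^\dagger\|_2^2=qk'$. The law of $\theta'$ given
$y$ does not involve $\theta$. Integrating by parts in $\theta$ with respect to
the Haar measure,
\be
 l\,\Ex f=\Ex[\nabla\ln p\cdot\nabla f]\le\sqrt{\mathcal I\,qk'}\,,
\ee
which proves the lemma.
\end{proof}

The score $\nabla\ln p$ is a sum over runs of terms with zero mean given the
past. Therefore $\mathcal I$ is the sum of the expected contributions of the
individual runs, even for an adaptive protocol. We now bound one such
contribution, leaving identity operators on the ancilla implicit.

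\begin{lemma}
\label{lem:get}
A run with input $\rho=(I+\eta H)/dd'$, where $\|H\|\le1$, contributes at most
\be
\label{eq:run}
 \frac{16\Gamma\eta^2\alpha^2}{d^2q}\,\kappa\,,\qquad
 \kappa=\frac{\tr(P'H\mu H)}{d'}\,.
\ee
The bound remains true if, in $\kappa$, we subtract from $H$ any Hermitian
operator on the ancilla alone.
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:const}), neither the identity nor an operator on the ancilla
alone contributes to the derivative of the output $\omega$. Thus
\be
 \partial_{hb}\,\omega=\frac{\eta\alpha}{dd'\sqrt q}
   \bigl(X_bC_h+C_h^\dagger X_b^\dagger\bigr)\,,
\ee
where $C_h=\sum_tW_{(h,t)}HA_{(h,t)}^\dagger$. For fixed $h$, the $W_{(h,t)}$
have orthogonal ranges, so $\sum_h\|C_h\|_2^2=d'\kappa$. For any Hermitian $O$,
\be
\label{eq:grad}
 |\nabla\tr O\omega|^2\le\frac{4\eta^2\alpha^2}{(dd')^2q}
   \sum_h\|\tr_{\rm anc}(C_hO)\|_2^2\,.
\ee

For ensemble readout, the contribution is the sum of Eq.~(\ref{eq:grad}) over
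$O=V^\dagger O_aV$. Since $\|\tr_{\rm anc}X\|_2^2\le d'\|X\|_2^2$ and
$\sum_aO_a^2=\Gamma I$, it is at most $4\Gamma\eta^2\alpha^2\kappa/d^2q$.

For single-copy readout, refining the POVM can only increase the information,
so we take elements $vv^\dagger$ with $\sum_vvv^\dagger=I$ (or the corresponding
integral). We have $\omega\ge A_0\rho A_0\ge I/4dd'$, so the outcome $v$ has
probability at least $\|v\|^2/4dd'$. Also
$\|\tr_{\rm anc}(C_hvv^\dagger)\|_2\le\|C_hv\|\,\|v\|$. Dividing
Eq.~(\ref{eq:grad}) by the probability and summing over $v$ gives
$16\eta^2\alpha^2\kappa/dq$, which is Eq.~(\ref{eq:run}) with $\Gamma=d$.
\end{proof}

By the two lemmas, a successful protocol with $N$ runs satisfies
\be
\label{eq:lower}
 N\ge\frac{d^4q^2}{256\,\Gamma\eta^2\alpha^2}\,\frac{k'}{\bar\kappa}
  \gtrsim N_0\,\frac{k'}{\bar\kappa}\,,
\ee
where $\bar\kappa$ is the expectation of $\kappa$ averaged over the runs. Note
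that $k/d\le2/\lambda$.

For adaptive protocols, choose $k'=l$. Since $\|H\|\le1$, we always have
$\kappa\le\tr\mu=k/2+\alpha^2l$. Hence $\bar\kappa/k'\le2/\lambda+\alpha^2$,
which gives the lower bound in Eq.~(\ref{eq:ad}).

For fixed inputs, choose $k'=\max\{k,l/q\}$, and precede every $\cE_\theta$ by a
common unitary $G$. This leaves Lemma~\ref{lem:need} unchanged and replaces $H$
by $GHG^\dagger$ in Lemma~\ref{lem:get}. Subtract from $H$ its component on the
ancilla alone. What remains is $\sum_cH_c\otimes e_c$, where the $e_c$ are
orthonormal Hermitian operators, the $H_c$ are traceless, and
$\sum_c\|H_c\|_2^2\le dd'$. For Haar random $G$, the twirling formula gives
\be
 \Ex\tr(P'GH_cG^\dagger\mu\,GH_cG^\dagger)
 =\frac{k'\tr\mu-\tr(P'\mu)/d}{d^2-1}\,\|H_c\|_2^2\,.
\ee
The inputs do not depend on $G$, so some $G$ has $\bar\kappa\le2k'\tr\mu/d$.
For this choice,
\be
 \frac{\bar\kappa}{k'}\le\frac{k+2\alpha^2k'}{d}
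 \le\frac4\lambda+\frac{\alpha^2}{q}\,.
\ee
Equation~(\ref{eq:lower}) now gives the lower bound in Eq.~(\ref{eq:fix}), and
the proof of Theorem~\ref{thm:main} is complete.

The processes that force the $\eps^{-4}$ law are good gates. For $k'=l$, their
entanglement fidelity with the identity is at least
$(\tr A_0/d)^2\ge1-2\tr\mu/d$. This is $1-O(\eps^2)$ whenever
$\eps^{-2}\le\lambda$.

\section{Conclusions}

We have found the cost of diamond norm process tomography with high temperature
inputs, for every Kraus rank $r\ge2$. With single-copy readout, it exceeds the
cost for pure probes~\cite{CO} by a factor
$(d/\eta^2)\min\{\eps^{-2},d,d^2/r\}$, up to logarithms. High temperature
therefore does more than attenuate the signal, since it changes the dependence
on the accuracy itself. At fixed accuracy, a gate with a few Kraus operators can
nevertheless be learned in roughly the square root of the number of ensemble
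runs that a general process requires.

Several caveats apply. We have counted runs only. Our protocols assume accurate
and arbitrary control, and the searches over nets are not computationally
efficient. Errors in preparation and readout, which accounted for much of the
observed infidelity in~\cite{CCL}, are not modeled. The factor $n^3$ in
Eq.~(\ref{eq:ad}) may be removable, and the bounds for fixed inputs do not match
when $r\ll\eps^2d$.

Finally, each of our runs uses the process once. With pure probes, repeating a
unitary gate within a run improves the dependence on accuracy to
$1/\eps$~\cite{HKOT}. It would be interesting to know how much of the
$\eps^{-4}$ law survives when a noisy gate may be repeated at high temperature.

\end{document}
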